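# The strong law of large numbers for U-statistics without symmetrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latała and Zinn characterized the strong law of large numbers for U-statistics whose kernel is multiplied by Rademacher signs. We remove the symmetrization. For every order, every symmetric kernel and every nondecreasing regularly varying normalization, we give necessary and sufficient conditions of three-series type. We also determine the almost sure limsup up to constants depending only on the order. Special cases are an exact converse to Hoeffding's strong law and a criterion for sums of products of arbitrary i.i.d. variables.

## 1. Introduction and results

Let $X,X_1,X_2,\dots$ be i.i.d. with law $\mu$ on a Polish space $E$. Let $h:E^d\to\mathbb R$ be Borel and symmetric in its arguments, and let $0<\gamma_1\le\gamma_2\le\cdots$. No integrability is assumed. Put
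$$U_n=\sum_{1\le i_1<\dots<i_d\le n}h(X_{i_1},\dots,X_{i_d}),\qquad \Lambda=\limsup_n \frac{|U_n|}{\gamma_n}.$$
By the Hewitt–Savage law, $\Lambda\in[0,\infty]$ is a.s. constant. The *strong law* is the statement $\Lambda=0$.

### 1.1 Previous results

Sufficient moment conditions go back to Hoeffding [H] for $\gamma_n=n^d$. Giné and Zinn [GZ] treated $\gamma_n=n^{d/p}$ and showed that moment conditions are not necessary. The following characterizations are known.

* **Symmetrized kernels.** Call $h$ *symmetrized* if $X=(\varepsilon,Y)$, with $\varepsilon$ a Rademacher sign independent of $Y$, and $h=\varepsilon_1\cdots\varepsilon_d\,\bar h(y_1,\dots,y_d)$. For these and for nonnegative kernels, Zhang [Z2] reduced the strong law to a law for maxima, with computable conditions when $d=2$. Latała and Zinn [LZ] gave computable conditions for all $d$. In the symmetrized case they assume that, for some $K$,
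$$\gamma_{2n}\le K\gamma_n,\qquad \sum_{k\ge l}2^{dk}\gamma_{2^k}^{-2}\le K\,2^{dl}\gamma_{2^l}^{-2}.\tag{1}$$
Gadidov [G] extended this to sectorial convergence.
* **The kernel $x_1\cdots x_d$.** Following [CGZ], Zhang [Z1] settled $d=2$. For $d\ge3$ he required $X$ to be symmetric or nonnegative, to have regularly varying tails, or to satisfy a growth condition on its truncated mean.
* **The normalization $(n\log\log n)^{d/2}$.** Finiteness of $\Lambda$ was characterized in [GKLZ] for $d=2$ and in [AL] for all $d$.

For general signed kernels of any order $d\ge2$, I know of no earlier characterization of the strong law with $\gamma_n=n^{d/p}$, $1\le p<2$.

### 1.2 A recursive truncation

Write $[n]=\{1,\dots,n\}$. Let $D\subset[d]$, and let $P_j$ denote integration of the $j$-th variable against $\mu$. For bounded $g:E^D\to\mathbb R$ and $J\subset D$, put
$$\pi_Jg=\prod_{j\in J}(1-P_j)\prod_{j\in D\setminus J}P_j\,g,\qquad \sigma_n(g)^2=\sum_{J\subset D}n^{2|D|-|J|}\|\pi_Jg\|_2^2 .$$
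The Hoeffding projection $\pi_Jg$ is a function on $E^J$.

A *face* is a point $x\in E^I$ with $\emptyset\ne I\subset D$. Its *subfaces* are its restrictions to nonempty subsets of $I$, including $x$ itself. For $f:E^D\to\mathbb R$, let $f_x=f(x,\cdot)$, a function on $E^{D\setminus I}$.

**Definition.** Fix $n$. We define $T_nf$, $N_n(f)$ and $Q_n(f)$ by induction on $|D|$. If $D=\emptyset$, then $f$ is a number, and $T_nf=f$, $N_n(f)=0$, $Q_n(f)=f^2$.

Otherwise, call a face $x$ *bad* for $f$ if $Q_n(f_x)>1$. Call it *minimal bad* if, in addition, no proper subface is bad. Let $M_I(f)\subset E^I$ be the set of minimal bad faces, and put
$$T_nf(y)=f(y)\,\mathbf 1\{y\text{ has no bad subface}\},$$
$$N_n(f)=\sum_{\emptyset\ne I\subset D}n^{|I|}\mu^I(M_I(f)),\qquad Q_n(f)=N_n(f)+\sigma_n(T_nf)^2 .$$

Measurability follows inductively from Fubini's theorem. For $D\ne\emptyset$, a point $y\in E^D$ is bad exactly when $|f(y)|>1$, so $|T_nf|\le1$.

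**Whenever the index $k$ is present, $n$ means $2^k$.** Set
$$f_k=h/\gamma_n,\quad g_k=T_nf_k,\quad h_k=\gamma_ng_k,\quad N_k=N_n(f_k),\quad m_k=n^d\!\int g_k\,d\mu^d .$$

For example, when $d=2$, a point $x\in E$ is bad for $f_k$ exactly when
$$n\,\mathbb E\min(h(x,X)^2,\gamma_n^2)+n(n-1)\big(\mathbb E\,h(x,X)\mathbf 1_{|h(x,X)|\le\gamma_n}\big)^2>\gamma_n^2 ,$$
and
$$N_k=2n\,\mathbb P(X\text{ bad})+n^2\,\mathbb P\big(|h(X_1,X_2)|>\gamma_n,\ \text{neither }X_1\text{ nor }X_2\text{ bad}\big).$$

For a partition $\mathcal P$ of a nonempty set $J\subset[d]$, we use the norms of [L, A]:
$$\|u\|_{\mathcal P}=\sup\Big\{\int u\prod_{B\in\mathcal P}v_B\,d\mu^J:\ \|v_B\|_{L^2(\mu^B)}\le1\Big\}.$$
Put $a_k(\mathcal P)=n^{d-|J|/2}\|\pi_Jg_k\|_{\mathcal P}$ and $v_k(J)=a_k(\{J\})$. Then
$$a_k(\mathcal P)\le v_k(J),\qquad \sigma_n(g_k)^2=m_k^2+\sum_{J\ne\emptyset}v_k(J)^2.\tag{2}$$

### 1.3 The normalizing sequences

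For $e\in\mathbb R$, let $w_k=2^{ek}/\gamma_{2^k}$. Say that $e$ *lies below* $\gamma$ if there are $K,\eta>0$ with $w_{k+j}\le K2^{-\eta j}w_k$ for all $j,k\ge0$. Say that $e$ *lies above* $\gamma$ if instead $w_k\le K2^{-\eta j}w_{k+j}$. If neither holds, $e$ is *resonant*. Our hypothesis is:

> **(H)** For some $q\in(2,\infty)$, none of the numbers $e(l,j)=d-l-j/2+l/q$, with integers $l\ge1$, $j\ge0$, $l+j\le d$, is resonant. If $h$ is symmetrized, this is required only for $l+j=d$.

It holds in each of the following cases.

1. The sequence $\gamma$ is regularly varying. Only its index is resonant, so all but finitely many $q$ work.
2. Some number greater than $d-1$ lies below $\gamma$. Take $q$ large.
3. The kernel is symmetrized and some number greater than $(d-1)/2$ lies below $\gamma$. Again take $q$ large.

The second condition in (1) forces the tails of that series to decay geometrically, so $d/2$ lies below $\gamma$. Thus case 3 contains, and is strictly wider than, the setting of [LZ]. For $d=2$, case 2 covers all sequences satisfying (1), with arbitrary kernels.

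### 1.4 New results

Consider three conditions, with the convention $t/0=\infty$.

* **(A)** $\sum_kN_k<\infty$.
* **(B)** $m_k\to0$.
* **(C)** $\sum_k\exp\big(-(t/a_k(\mathcal P))^{2/|\mathcal P|}\big)<\infty$ for every $t>0$ and every partition $\mathcal P$ of a nonempty subset of $[d]$.

Let $\kappa$ be the infimum of those $t>\limsup_k|m_k|$ for which all the series in (C) converge, with $\inf\emptyset=\infty$. Throughout, $c,C$ denote positive constants depending only on $d$, and $C_q$ may also depend on $q$.

**Theorem 1.** *Assume (H). If (A) fails, then $\Lambda=\infty$. If (A) holds, then $c\kappa\le\Lambda\le C\kappa$. In particular,*
$$U_n/\gamma_n\to0\ \text{ a.s.}\quad\Longleftrightarrow\quad\text{(A), (B) and (C) hold.}$$

Condition (C) can usually be simplified or omitted.

**Corollary 2.** *Assume (H).*

*(i) The strong law holds if and only if (A) holds, $\sigma_n(g_k)\to0$, and (C) holds for the partitions of those $J$ for which $d-|J|/2$ is resonant.*

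*(ii) If $d-\frac12$ lies below $\gamma$, the strong law is equivalent to (A) and (B). If $h$ is symmetrized and $d/2$ lies below $\gamma$, it is equivalent to (A) alone.*

*(iii) (Converse to Hoeffding's theorem.) Take $\gamma_n=n^d$ and $\theta\in\mathbb R$. Then $U_n/\binom nd\to\theta$ a.s. if and only if (A) holds and $\int h_k\,d\mu^d\to\theta$.*

The next theorem removes the distributional restrictions of [Z1]. For real $X$ with $\mathbb P(X\neq0)>0$ and large $n$, put
$$c_n=\inf\{t>0:n\,\mathbb E\min(X^2/t^2,1)\le1\},\qquad \nu_n=c_n+n\,|\mathbb EX\mathbf 1_{|X|\le c_n}|.$$

**Theorem 3.** *Let $h=x_1\cdots x_d$, and let $\gamma$ be regularly varying with index greater than $d/2$. The strong law holds if and only if, along $n=2^k$, we have $\nu_n^d/\gamma_n\to0$ and*
$$\sum_k n^l\,\mathbb P\Big(\nu_n^{d-l}|X_1\cdots X_l|>\epsilon\gamma_n,\ \min_{j\le l}|X_j|>\nu_n\Big)<\infty\quad\text{for all }\epsilon>0,\ 1\le l\le d.\tag{3}$$

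Section 9 shows that (C) is needed even for $\gamma_n=n^{3/2}$, and that (H) cannot simply be deleted. For unsymmetrized kernels with $d\ge3$, some oscillating sequences satisfy (1) but not (H). Those are not treated here.

The main new steps are Proposition 6, which controls the truncation despite cancellation in the kernel, and Proposition 7, which compares truncations at successive scales. The idea of truncating by sections comes from [LZ].

## 2. Tools

Let $(X_i^{(j)})_{i\ge1}$, $j\in[d]$, be independent samples from $\mu$. For $\mathbf i\in\mathbb N^I$, write $\mathbf X_{\mathbf i}=(X^{(j)}_{i_j})_{j\in I}$. For $f$ on $E^D$, put
$$S_n(f)=\sum_{\mathbf i\in[n]^D}f(\mathbf X_{\mathbf i}),$$
with $S_n(f)=f$ if $D=\emptyset$. For bounded $g$, put $g^J=n^{|D\setminus J|}\pi_Jg$. The decomposition $S_n(g)=\sum_JS_n(g^J)$ is orthogonal, so $\|S_n(g)\|_2=\sigma_n(g)$.

A bounded kernel $u$ on $E^J$ is *canonical* if $P_ju=0$ for all $j\in J$. In that case $\sigma_n(u_x)=n^{|J\setminus I|/2}\|u_x\|_2$ for $x\in E^I$.

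We use three published inequalities.

**Maximal inequality** ([M], iterated in [AL, Lemma 9]). Let $S_n^*(f)$ be the largest absolute value of a sum of $f(\mathbf X_{\mathbf i})$ over a box, that is, a product of intervals in $[n]^D$. Then
$$\mathbb P(S_n^*(f)>Ct)\le C\,\mathbb P(|S_n(f)|>t).\tag{4}$$
The cited statement concerns boxes with a corner at $(1,\dots,1)$. Inclusion–exclusion gives all boxes.

**Section lemma** [LZ, Corollary 1]. Suppose the sections of $M\subset E^I$ satisfy $n^{|I\setminus L|}\mu^{I\setminus L}(M_z)\le1$ for all $\emptyset\ne L\subsetneq I$ and $z\in E^L$. Then
$$\mathbb P(\exists\,\mathbf i\in[n]^I:\mathbf X_{\mathbf i}\in M)\ge c\min(1,n^{|I|}\mu^I(M)).\tag{5}$$

**Adamczak's inequality** ([A, Theorem 6]; see also [AL, Theorem 2]). Let $u$ be bounded and canonical on $E^J$. Let $V$ be its sum over $\prod_{j\in J}[n_j]$, and write $n_I=\prod_{j\in I}n_j$. For $p\ge2$,
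$$\|V\|_p\le C\sum_{\mathcal P}p^{|\mathcal P|/2}n_J^{1/2}\|u\|_{\mathcal P}+Cp^d\sum_{\emptyset\ne I\subset J}\Big\|\max_{\mathbf i\in\prod_{j\in I}[n_j]}n_{J\setminus I}^{1/2}\|u_{\mathbf X_{\mathbf i}}\|_2\Big\|_p ,\tag{6}$$
where $\mathcal P$ runs over partitions of $J$. The theorem in [A] allows kernels depending on $\mathbf i$, so padding with zero kernels covers unequal $n_j$.

For bounded $g$ on $E^D$ and $2\le q\le\infty$, define
$$R_{n,q}(g)=\max_{\emptyset\ne I\subset D}n^{|I|/q}\,\big\|x\mapsto\sigma_n(g_x)\big\|_{L^q(\mu^I)} .$$
For $q=\infty$ we take the supremum over all $x$. The empty maximum is zero.

**Lemma 4.** *Write $S=S_n(g)$, $\sigma=\sigma_n(g)$ and $R_q=R_{n,q}(g)$. For $1\le s\le n$ and $2\le q<\infty$,*
$$\sigma_s(g)\le\sigma\le(n/s)^d\sigma_s(g),\tag{7}$$
$$R_2\le\sigma,\qquad R_q^q\le R_\infty^{q-2}\sigma^2,\qquad R_{n,q}(g^J)\le2^dR_q,\tag{8}$$
$$\|S-\mathbb ES\|_q\le C_q(\|S-\mathbb ES\|_2+R_q),\qquad \|S\|_q\le C_q(\sigma+R_q),\tag{9}$$
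$$\mathbb P(|S|\ge\sigma/2)\ge c\,\big(\sigma/(\sigma+R_\infty)\big)^4\quad\text{if }\sigma>0.\tag{10}$$

*Proof.* The definition gives (7). For $L\subset D\setminus I$, orthogonality gives
$$\int\|\pi_L(g_x)\|_2^2\,d\mu^I(x)=\sum_{I'\subset I}\|\pi_{L\cup I'}g\|_2^2 .$$
Multiply by $n^{2|D|-|I|-|L|}$ and sum over $L$. This gives $R_2\le\sigma$, and the second part of (8) follows.

For $I\subset J$, the $L^2$-valued function $x\mapsto(\pi_Jg)_x$ is obtained by applying $\prod_{j\in I}(1-P_j)$ to $x\mapsto\pi_{J\setminus I}(g_x)$. Hence, also for $q=\infty$,
$$\big\|\,\|(\pi_Jg)_x\|_2\big\|_{L^q(\mu^I)}\le2^d\big\|\,\|\pi_{J\setminus I}(g_x)\|_2\big\|_{L^q(\mu^I)}.\tag{11}$$
Since $n^{|D\setminus J|+|J\setminus I|/2}\|\pi_{J\setminus I}(g_x)\|_2\le\sigma_n(g_x)$, this proves the last part of (8).

For (9), apply (6) to each $g^J$ with $J\neq\emptyset$, bounding the maximum of $q$-th powers by their sum. Finally, (8) and (9) give $\|S\|_4\le C(\sigma+R_\infty)$, so (10) follows from the Paley–Zygmund inequality. ∎

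## 3. Reduction to decoupled blocks

For random variables $W_k$, let
$$\lambda(W_k)=\inf\Big\{t>0:\sum_k\mathbb P(|W_k|>t)<\infty\Big\}.$$
This number is unchanged if we add $W_k'$ with $\lambda(W_k')=0$. Put $\Lambda'=\lambda(S_n(f_k))$. The next lemma adapts standard blocking and decoupling arguments; compare [GZh, dM].

**Lemma 5.** *For every nondecreasing $\gamma$, we have $c\Lambda'\le\Lambda\le C\Lambda'$.*

*Proof.* For $\emptyset\neq A\subset[d]$, let $U_m^A$ be the U-statistic of the pooled points $X_i^{(j)}$, $i\le m$, $j\in A$. The process $(U_m^A)_m$ has the law of $(U_{|A|m})_m$. By inclusion–exclusion, $S_m(h)=\sum_A(-1)^{d-|A|}U_m^A$. Hence $\limsup_m|S_m(h)|/\gamma_{dm}\le2^d\Lambda$ a.s.

Let $b=2^d$ and $b_1,\dots,b_d\in\{b,2b\}$. Split sample $j$ into residue classes modulo $b_j$. This writes the sum of $h$ over $\prod_j[b_jm]$ as a sum of $\prod_j b_j$ processes, each distributed as $(S_m(h))_m$.

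Take $m=2^{k-d}$ and use inclusion–exclusion again. The sum $S_k'$ of $h$ over $(2^k,2^{k+1}]^d$ then satisfies $\limsup|S_k'|/\gamma_{2^k}\le C\Lambda$ a.s. The $S_k'$ are independent and distributed as $S_{2^k}(h)$. The second Borel–Cantelli lemma gives $\Lambda'\le C\Lambda$.

Conversely, let $\chi_i$ be independent uniform colours in $[2^d]$, each generated by $d$ new Rademacher signs. Put
$$V_m=\sum_{\mathbf i\in[m]^d}h(X_{i_1},\dots,X_{i_d})\prod_{j=1}^d\mathbf 1\{\chi_{i_j}=j\}.$$
Given $(X_i)$, this is a polynomial of degree at most $d^2$ in the signs, with mean $d!\,2^{-d^2}U_m$. By Bonami's inequality [B], its $L^4$ norm is at most $3^{d^2/2}$ times its $L^2$ norm. Paley–Zygmund gives $\mathbb P_\chi(|V_m|\ge c|U_m|)\ge c$. Apply this to an $m\le2n$ maximizing $|U_m|$.

Given the colours instead, the $V_m$ are box sums of one decoupled array. Moreover, $S_{2n}(h)$ is a sum of $2^d$ copies of $S_n(h)$. So (4) yields
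$$\mathbb P\Big(\max_{m\le2n}|U_m|>Ct\Big)\le C\,\mathbb P(|S_n(h)|>t).$$
Borel–Cantelli and the monotonicity of $\gamma$ give $\Lambda\le C\Lambda'$. ∎

## 4. Properties of the truncation

Let $\mathcal B_n(f)$ be the event that some $\mathbf X_{\mathbf i}$, $\mathbf i\in[n]^D$, has a bad subface. Outside this event, $f$ and $T_nf$ agree at all these sample points.

**Proposition 6.** *There is $c_0=c_0(d)>0$ such that the following hold for all $n$ and all measurable $f$ on $E^D$.*

*(a) $c\min(N_n(f),1)\le\mathbb P(\mathcal B_n(f))\le N_n(f)$.*

*(b) If $N_n(f)\le1$, then $R_{n,\infty}(T_nf)\le C$.*

*(c) If $Q_n(f)>1$, then $\mathbb P(|S_n(f)|>c_0)\ge c_0$.*

*(d) We have*
$$c\min(N_n(f),1)\le\sum_{\emptyset\ne I\subset D}\mathbb P\Big(\max_{\mathbf i\in[n]^I}|S_n(f_{\mathbf X_{\mathbf i}})|>c_0\Big)\le C\,\mathbb P(|S_n(f)|>c).$$

*Proof.* Since $(f_z)_y=f_{(z,y)}$, we have the following observation.

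> (∗) If $(z,y)$ is minimal bad for $f$ and $y$ is nonempty, then $y$ is minimal bad for $f_z$.

(a) Every bad face has a minimal bad subface, which gives the upper bound. For the lower bound, let $z\in E^L$ with $\emptyset\ne L\subsetneq I$. If $z$ is bad, the section $M_I(f)_z$ is empty. Otherwise, (∗) gives
$$n^{|I\setminus L|}\mu^{I\setminus L}(M_I(f)_z)\le N_n(f_z)\le Q_n(f_z)\le1.$$
Now apply (5) to each $M_I(f)$.

(b) Let $g=T_nf$. By (10), there is $\delta=\delta(d)\in(0,1)$ such that, for all bounded $u$ and all $s$,
$$\sigma_s(u)\ge R_{s,\infty}(u)\ \Longrightarrow\ \mathbb P(|S_s(u)|\ge\sigma_s(u)/2)\ge\delta.\tag{12}$$
Put $s=\lfloor2^{-d-2}\delta n\rfloor$. If $s=0$, then $n\le C$, and the claim follows from $|g|\le1$. So assume $s\ge1$, in which case $n/s\le C$.

We bound $\sigma_n(g_x)$, $x\in E^I$, by downward induction on $|I|$. For $I=D$ it is at most $1$. Let $I\neq D$. If $x$ has a bad subface, then $g_x=0$. Otherwise, $N_n(f_z)\le1$ for every restriction $z$ of $x$, including the empty one.

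Let $\mathcal A$ be the event that some $(x,\mathbf X_{\mathbf i})$, $\mathbf i\in[s]^{D\setminus I}$, has a bad subface. On $\mathcal A$ there is a minimal bad face $(z,y)$, where $z$ is a possibly empty restriction of $x$ and $y$ is a nonempty face from the sample. By (∗),
$$\mathbb P(\mathcal A)\le\frac sn\sum_zN_n(f_z)\le\delta/4 .$$

Outside $\mathcal A$ we have $S_s(g_x)=S_s(f_x)=S_s(T_n(f_x))$. The last variable has second moment at most $Q_n(f_x)\le1$. Hence
$$\mathbb P(|S_s(g_x)|\ge2/\sqrt\delta)\le\delta/2.$$
By (12), $\sigma_s(g_x)\le\max(4/\sqrt\delta,R_{s,\infty}(g_x))$. The last quantity involves only faces strictly larger than $x$, so it is bounded by the induction hypothesis and (7). Another use of (7) gives $\sigma_n(g_x)\le C$.

(c), (d) We use induction on $|D|$, decreasing $c_0$ finitely many times. Both claims are trivial for $D=\emptyset$.

Fix $I\neq\emptyset$ and condition on the samples indexed by $I$. If some $\mathbf X_{\mathbf i}$, $\mathbf i\in[n]^I$, is bad, choose the first one. By (c) for $D\setminus I$, we have $|S_n(f_{\mathbf X_{\mathbf i}})|>c_0$ with conditional probability at least $c_0$. Together with (a), this proves the first inequality in (d). The second follows from (4), since each $S_n(f_{\mathbf X_{\mathbf i}})$ is a box sum.

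Now suppose $Q_n(f)>1$. If $N_n(f)\le1/2$, then $\sigma_n(T_nf)^2>1/2$. By (b) and (10), $\mathbb P(|S_n(T_nf)|>1/3)\ge c_1$ for some $c_1=c_1(d)\in(0,1)$. Thus, if $N_n(f)\le c_1/2$, part (a) gives $\mathbb P(|S_n(f)|>1/3)\ge c_1/2$. If $N_n(f)>c_1/2$, then (c) follows from (d). ∎

In particular, we obtain a weak law criterion, valid for any $\gamma$:
$$S_n(f_k)\to0\text{ in probability}\quad\Longleftrightarrow\quad N_k\to0\text{ and }\sigma_n(g_k)\to0.\tag{13}$$
The forward implication follows from (d), and then (a), (b) and (10). The reverse follows from (a) and Chebyshev's inequality.

## 5. Comparing successive scales

**Proposition 7.** *Assume (A).*

*(a) If (H) holds with exponent $q$ and $\sup_k\sigma_n(g_k)<\infty$, then $\sum_kR_{n,q}(g_k)^q<\infty$.*

*(b) Let $J\ne\emptyset$. Suppose that $d-|J|/2$ lies below $\gamma$, or that it lies above $\gamma$ and $v_k(J)$ is bounded. Then $\sum_kv_k(J)^2<\infty$.*

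*Proof.* Put
$$\Delta_k=\frac{h_k-h_{k-1}}{\gamma_n}=g_k-\frac{\gamma_{n/2}}{\gamma_n}\,g_{k-1},\qquad \epsilon_k=N_k+N_{k-1}.$$
For large $k$, Proposition 6(b) and (7) give $R_{n/2,\infty}(\Delta_k)\le C$. By Proposition 6(a), $S_{n/2}(\Delta_k)$ vanishes outside an event of probability at most $\epsilon_k$. Write $\sigma=\sigma_{n/2}(\Delta_k)$. Cauchy–Schwarz, (9) and (8) give
$$\sigma^4\le\epsilon_k\,\mathbb ES_{n/2}(\Delta_k)^4\le C\epsilon_k(\sigma^4+\sigma^2).$$
Thus $\sigma^2\le C\epsilon_k$ for large $k$. By (7) and (8),
$$\sum_k\sigma_n(\Delta_k)^2<\infty,\qquad\sum_kR_{n,q}(\Delta_k)^q<\infty.\tag{14}$$

(a) Fix disjoint $I,L\subset[d]$ with $I\neq\emptyset$. Regard $F_k(x)=\pi_L((h_k)_x)$ as an element of the Banach space $L^q(\mu^I;L^2(\mu^L))$. Put $e=e(|I|,|L|)$ and $w_k=2^{ek}/\gamma_{2^k}$.

By the definitions, $R_{n,q}(g_k)$ is at most the sum of $w_k\|F_k\|$ over all pairs $(I,L)$. Also,
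$$y_k:=w_k\|F_k-F_{k-1}\|\le R_{n,q}(\Delta_k),$$
so $(y_k)\in\ell^q$.

If $e$ lies below $\gamma$, telescoping backwards gives
$$w_k\|F_k\|\le K2^{-\eta k}w_0\|F_0\|+K\sum_{1\le j\le k}2^{-\eta(k-j)}y_j .$$

If $e$ lies above $\gamma$, then $1/w_k$ decays geometrically, so $F_k$ converges in norm. Its limit is zero. Indeed, $e\le d-|I|/2-|L|/2$, so by (8),
$$\|F_k\|_{L^2(\mu^I;L^2(\mu^L))}\le R_{n,2}(g_k)/w_k\le\sigma_n(g_k)/w_k\to0 .$$
Telescoping forwards therefore gives
$$w_k\|F_k\|\le K\sum_{j>k}2^{-\eta(j-k)}y_j .$$
In both cases, Young's convolution inequality shows that $(w_k\|F_k\|)\in\ell^q$.

Suppose now that $h$ is symmetrized. Flipping one sign in a face $x$ replaces $h_x$ by $-h_x$. Since $Q_n(-f)=Q_n(f)$, badness is unaffected. So $h_k$ is odd in each sign, and hence canonical. Thus $F_k=0$ unless $|I|+|L|=d$, and only those exponents are needed.

(b) Use the same telescoping with $F_k=\pi_Jh_k\in L^2(\mu^J)$ and $e=d-|J|/2$. Now $w_k\|F_k\|=v_k(J)$, and $y_k\le\sigma_n(\Delta_k)$ is square summable by (14). In the second case, $F_k\to0$ because $v_k(J)$ is bounded and $w_k\to\infty$. ∎

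## 6. The Gaussian regime

We first prove a lower bound matching the first term of (6). Singling out one coordinate in each block is suggested by the bound for Rademacher chaos in [AL, Lemma 3].

**Lemma 8.** *Let $u$ be bounded and canonical on $E^J$, let $\mathcal P=\{B_1,\dots,B_r\}$ be a partition of $J$, and let $2\le p\le n$ be an integer. Then*
$$\|S_n(u)\|_p\ge c\,p^{r/2}n^{|J|/2}\|u\|_{\mathcal P}-Cp^dR_{n,\infty}(u).$$

*Proof.* Write $R=R_{n,\infty}(u)$ and $s=\lfloor n/p\rfloor\ge n/(2p)$. Choose a *leader* $j_t\in B_t$ for each $t$. Put $n_j=s$ for leaders and $n_j=n$ otherwise. Let $V$ be the sum of $u$ over $\prod_j[n_j]$. Let $\xi_t$ be the collection of variables $X_i^{(j)}$ with $j\in B_t$ and $i\le n_j$.

*Step 1.* We find functions $\phi_t=\phi_t(\xi_t)$ with $|\phi_t|\le1$ and
$$\mathbb E\Big[V\prod_t\phi_t\Big]\ge c\,n_J^{1/2}\|u\|_{\mathcal P}-CR.\tag{15}$$
Choose $v_t$ in the unit ball of $L^2(\mu^{B_t})$ with $\int u\prod_t v_t\ge\frac12\|u\|_{\mathcal P}$. Since $u$ is canonical, we may replace $v_t$ by $\pi_{B_t}v_t$. Initially, let $\phi_t$ be $n_{B_t}^{-1/2}$ times the sum of $v_t$ over $\prod_{j\in B_t}[n_j]$. By orthogonality, $\|\phi_t\|_2\le1$, and the left side of (15) is at least $\frac12n_J^{1/2}\|u\|_{\mathcal P}$.

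We now replace the $\phi_t$ one at a time by functions bounded by $1$. At step $t$, put
$$H=\mathbb E\Big[V\prod_{t'\ne t}\phi_{t'}\,\Big|\,\xi_t\Big].$$
This is the sum over $\prod_{j\in B_t}[n_j]$ of a canonical kernel $w$. By Cauchy–Schwarz, $|w(y)|\le n^{|J\setminus B_t|/2}\|u_y\|_2$, so $R_{n,\infty}(w)\le R$. By (6), $\|H\|_4\le C(\|H\|_2+R)$.

If $\|H\|_2\ge R$, then Hölder's inequality $\|H\|_2\le\|H\|_1^{1/3}\|H\|_4^{2/3}$ gives $\|H\|_1\ge c\|H\|_2$. So in all cases $\|H\|_1\ge c\|H\|_2-R$.

Replace $\phi_t$ by $\operatorname{sign}H$. The left side of (15) was at most $\|H\|_2$, and it becomes $\|H\|_1$. After $r$ steps we obtain (15).

*Step 2.* For $a\in[p]$, define $\xi_{t,a}$ like $\xi_t$, but using the $a$-th group of $s$ consecutive variables of sample $j_t$. Let $\mathbb E'$ denote integration over the leader samples, and put
$$\psi_t=\tfrac12(\phi_t-\mathbb E'\phi_t),\qquad Z=\prod_{t\le r}\prod_{a\le p}\big(1+\psi_t(\xi_{t,a})\big).$$
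Given the other samples, the factors are independent, lie in $[0,2]$ and have mean $1$. Hence $\mathbb EZ=1$ and $0\le Z\le2^{rp}$, which gives $\|Z\|_{p/(p-1)}\le2^r$.

Consider $\mathbb E[u(\mathbf X_{\mathbf i})Z]$. It vanishes if some $i_{j_t}>sp$. Otherwise, let $a_t$ be the group containing $i_{j_t}$. The factors with $a\ne a_t$ integrate to $1$. In the expansion of the remaining product, every term omitting some $\psi_t$ contributes zero, since $u$ is canonical. For the same reason, the terms $\mathbb E'\phi_t$ contribute zero. Summing over $\mathbf i$ gives
$$2^r\|S_n(u)\|_p\ge\mathbb E[S_n(u)Z]=(p/2)^r\,\mathbb E\Big[V\prod_t\phi_t\Big].$$
Now use (15) and $n_J\ge n^{|J|}(2p)^{-r}$. ∎

The next proposition is a criterion of Prokhorov type. For $d=1$, compare [EL].

**Proposition 9.** *If $\sum_kR_{n,q}(g_k)^q<\infty$ for some $q\in(2,\infty)$, then $c\kappa\le\lambda(S_n(g_k))\le C\kappa$.*

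*Proof.* Put $\rho_k=R_{n,q}(g_k)+2^{-k}$, so that $(\rho_k)\in\ell^q$.

*Splitting.* Fix $k$ and $J\neq\emptyset$, and write $u=g_k^J$ and $\rho=\rho_k$. By (8), $R_{n,q}(u)\le2^d\rho$. Let $\Omega\subset E^J$ be the set of points having a subface $x$ with $\sigma_n(u_x)>\rho$. Write $u=u_J'+u_J''$, where
$$u_J'=\pi_J(u\mathbf 1_{\Omega^c}),\qquad u_J''=\pi_J(u\mathbf 1_\Omega).$$
By (11), $R_{n,\infty}(u_J')\le C\rho$ and $R_{n,q}(u_J'')\le C\rho$. Moreover,
$$\sigma_n(u_J'')^2\le n^{|J|}\int_\Omega u^2\,d\mu^J\le\sum_{\emptyset\ne I\subset J}n^{|I|}\int\sigma_n(u_x)^2\mathbf 1_{\sigma_n(u_x)>\rho}\,d\mu^I\le2^d\rho^{2-q}R_{n,q}(u)^q\le C_q\rho^2 .$$

Put $W_k=m_k+\sum_{J\ne\emptyset}S_n(u_J')$. By (9), $\|S_n(g_k)-W_k\|_q\le C_q\rho_k$. Markov's inequality then gives $\lambda(S_n(g_k))=\lambda(W_k)$.

*Moments.* Define
$$G_k(p)=\max\Big(|m_k|,\ \max_{\mathcal P}p^{|\mathcal P|/2}a_k(\mathcal P)\Big).$$
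Then $G_k(Kp)\le K^{d/2}G_k(p)$ for $K\ge1$.

The bound on $\sigma_n(u''_J)$ shows that $n^{|J|/2}\|u_J'\|_{\mathcal P}$ differs from $a_k(\mathcal P)$ by at most $C_q\rho_k$. If $\mathbb E_j$ integrates out sample $j$, then
$$S_n(u_J')=\prod_{j\in J}(1-\mathbb E_j)\prod_{j\notin J}\mathbb E_j\,W_k,$$
so $\|S_n(u_J')\|_p\le2^d\|W_k\|_p$. Also $|m_k|\le\|W_k\|_p$. Thus (6) and Lemma 8 give
$$cG_k(p)-C_qp^d\rho_k\le\|W_k\|_p\le CG_k(p)+C_qp^d\rho_k.\tag{16}$$
The upper bound holds for all $p\ge2$, and the lower bound for integers $2\le p\le n$.

*Upper bound.* Let $t>\kappa$ and
$$p_k=\min\Big(\rho_k^{-1/(2d)},\ \min_{\mathcal P}(t/a_k(\mathcal P))^{2/|\mathcal P|}\Big).$$
Then $\sum_k e^{-p_k}<\infty$ and $p_k^d\rho_k\to0$. For large $k$ we have $G_k(p_k)\le t$, so $\|W_k\|_{p_k}\le Ct$. Markov's inequality gives $\mathbb P(|W_k|>eCt)\le e^{-p_k}$. This proves the upper bound.

*Lower bound.* Let $t>\lambda(W_k)$. Then $\epsilon_k=\mathbb P(|W_k|>t)+\rho_k^q$ is summable. Put $L_k=\log(1/\epsilon_k)$. We have $L_k\to\infty$ and $L_k\le q\log(1/\rho_k)\le qk$. So $L_k\le n$ eventually, and $L_k^d\rho_k\to0$.

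Suppose that $k$ is large, $2\le p\le L_k$ is an integer, and $G_k(p)\ge C_1t$, with $C_1=C_1(d)$ sufficiently large. Then (16) gives $\|W_k\|_p>2t$ and $\|W_k\|_{2p}\le C\|W_k\|_p$. Paley–Zygmund applied to $|W_k|^p$ gives
$$\mathbb P(|W_k|>t)\ge e^{-C_2p},\qquad C_2=C_2(d)\ge1.$$

For $p=\lfloor L_k/(2C_2)\rfloor$, this would imply $\epsilon_k\ge\epsilon_k^{1/2}$, which is false. Hence $G_k(p)<C_1t$ for this $p$, and so $G_k(L_k)\le Ct$ for all large $k$. Therefore $|m_k|\le Ct$ and
$$\exp\big(-(Ct/a_k(\mathcal P))^{2/|\mathcal P|}\big)\le\epsilon_k$$
for every $\mathcal P$. Thus $\kappa\le Ct$. ∎

## 7. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** By Lemma 5, we may replace $\Lambda$ by $\Lambda'$.

Assume (A). By Proposition 6(a), $\Lambda'=\lambda(S_n(g_k))$. If $\sigma_n(g_k)$ is bounded, Propositions 7(a) and 9 give $c\kappa\le\Lambda'\le C\kappa$.

If $\sigma_n(g_k)$ is unbounded, then $\Lambda'=\infty$ by Proposition 6(b) and (10). In this case $\kappa=\infty$ too. Otherwise $m_k$ would be bounded and every $v_k(J)$ would tend to zero, contradicting (2).

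It remains to show that $\Lambda'<\infty$ implies (A). Put $\tilde f_k=f_k/K$ and $\tilde g_k=T_n\tilde f_k$, with $K$ a sufficiently large constant. Proposition 6(d) gives $\sum_kN_n(\tilde f_k)<\infty$. Proposition 6(c) gives $Q_n(\tilde f_k)\le1$ for large $k$. So Proposition 7(a), applied to $h/K$, yields $\sum_kR_{n,q}(\tilde g_k)^q<\infty$.

Apply the first inequality of Proposition 6(d) to $f_k$. Outside $\mathcal B_n(\tilde f_k)$, this kernel equals $K\tilde g_k$ at every sample point. By a union bound and Markov's inequality,
$$\min(N_k,1)\le CN_n(\tilde f_k)+C(K/c_0)^q\sum_{I\ne\emptyset}n^{|I|}\int\mathbb E|S_n((\tilde g_k)_x)|^q\,d\mu^I(x).$$
Apply (9) to $(\tilde g_k)_x$ and integrate in $x$. This bounds the last sum by $C_qR_{n,q}(\tilde g_k)^q$. The right side is therefore summable, and (A) follows. ∎

**Proof of Corollary 2.** Condition (C) holds for $\mathcal P$ whenever $(a_k(\mathcal P))\in\ell^s$ for some finite $s$.

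(i) By (2), conditions (B) and (C) imply $\sigma_n(g_k)\to0$. Conversely, $\sigma_n(g_k)\to0$ gives (B). Together with (A) and Proposition 7(b), it gives (C) for every $J$ for which $d-|J|/2$ is not resonant.

(ii) In the first case, Proposition 7(b) applies to every $J\neq\emptyset$. In the second case $g_k$ is canonical, so $m_k=0$ and only $J=[d]$ contributes. Proposition 7(b) applies to this $J$.

(iii) Convergence implies $\Lambda<\infty$, and hence (A). So we may assume (A). Here $m_k=\int h_k\,d\mu^d$. Propositions 6(a) and 7(b), with Chebyshev's inequality, give $\lambda(n^{-d}S_n(h)-m_k)=0$.

By Lemma 5 for the kernel $h-\theta$, convergence to $\theta$ is equivalent to $\lambda(n^{-d}S_n(h)-\theta)=0$. This holds exactly when $m_k\to\theta$. ∎

## 8. Proof of Theorem 3

Here $S_n(h)=\prod_{j\le d}Z_n^{(j)}$, where the $Z_n^{(j)}$ are independent copies of $Z_n=X_1+\dots+X_n$. For large $n$ and integers $K\ge1$,
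$$n\,\mathbb P(|X|>c_n)\le1,\qquad\mathbb P(|Z_n|>\nu_{Kn})\le1/K,\qquad\mathbb P(|Z_n|>c\nu_n)\ge c.\tag{17}$$
The first bound follows from the definition of $c_n$. For the second, truncate at $c_{Kn}$ and use Chebyshev's inequality. This bounds the probability by $n\,\mathbb E\min(X^2/c_{Kn}^2,1)\le 1/K$.

For the third, let $t=\nu_n/5$ and $f(x)=x/t$. Then
$$Q_n(f)=n\,\mathbb E\min(X^2/t^2,1)+n(n-1)t^{-2}\big(\mathbb EX\mathbf 1_{|X|\le t}\big)^2 .$$
If $t<c_n$, the first term exceeds $1$. Otherwise $n|\mathbb EX\mathbf 1_{|X|\le c_n}|\ge4t$, so $n|\mathbb EX\mathbf 1_{|X|\le t}|\ge3t$, and the second term exceeds $1$. Now apply Proposition 6(c).

**Necessity.** By Lemma 5, $\Lambda'=0$. The third bound in (17) then gives $\nu_n^d/\gamma_n\to0$.

Let $M\subset\mathbb R^l$ be the set appearing in (3). By the first bound in (17), the section lemma applies to $M$. Using the third bound on the other $d-l$ samples, we get
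$$c\min(1,n^l\mu^l(M))\le\mathbb P(S_n^*(h)>c\epsilon\gamma_n).$$
The right side is summable by (4), which proves (3).

**Sufficiency.** Let $K$ be any fixed power of $2$. By regular variation, $\gamma_{Kn}=O(\gamma_n)$, so $\nu_{Kn}^d/\gamma_n\to0$. By (17), $S_n(f_k)\to0$ in probability. So $\sigma_n(g_k)\to0$ by (13), and (B) holds.

Take $K>d/c_0$. If a face $x$ with $l$ coordinates is bad for $f_k$, then Proposition 6(c) and (17) imply
$$\nu_{Kn}^{d-l}\prod_j|x_j|>c_0\gamma_n\ge\epsilon\gamma_{Kn}$$
for a fixed $\epsilon>0$. Deleting a coordinate with $|x_j|\le\nu_{Kn}$, and decreasing $l$ by one, preserves this inequality. For large $k$, not all coordinates can be deleted. Thus $x$ has a subface in one of the sets in (3), taken at scale $Kn$. Hence $\sum_k\mathbb P(\mathcal B_n(f_k))<\infty$, and Proposition 6(a) gives (A).

For (C), it suffices by (2) to show that $\tau_k=(\operatorname{Var}S_n(g_k))^{1/2}$ lies in $\ell^s$ for some finite $s$. By Proposition 7, $(R_{n,q}(g_k))\in\ell^q$ and $(v_k([d]))\in\ell^2$. Primes will denote independent copies.

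By (9) and Paley–Zygmund, there is $\delta=\delta(d,q)\in(0,1)$ such that
$$\tau_k>R_{n,q}(g_k)\ \Longrightarrow\ \mathbb P(|S_n(g_k)-S_n'(g_k)|\ge\tau_k)\ge\delta.$$
Put $\beta=\delta/(4d)$ and take a power of two $K\ge1/\beta$. Choose $s_k\ge0$ with
$$\mathbb P(|Z_n-Z_n'|>s_k)\le\beta\le\mathbb P(|Z_n-Z_n'|\ge s_k).$$

Outside an event of probability at most $3d\beta+2N_k$, telescoping the difference of the two products gives $|S_n(g_k)-S_n'(g_k)|\le d\,s_k\nu_{Kn}^{d-1}/\gamma_n$. For large $k$ this exceptional probability is less than $\delta$. Therefore
$$\tau_k\le R_{n,q}(g_k)+d\,(s_k^d/\gamma_n)^{1/d}(\nu_{Kn}^d/\gamma_n)^{(d-1)/d}.\tag{18}$$

Finally, $\gamma_n^{-1}\prod_j(Z_n^{(j)}-Z_n'^{(j)})$ is an alternating sum of $2^d$ copies of $S_n(f_k)$. Outside an event of probability at most $2^dN_k$, it equals the same alternating sum for $g_k$. In that sum all Hoeffding components except $\pi_{[d]}g_k$ cancel, so its $L^2$ norm is at most $2^dv_k([d])$.

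The normalized product has modulus at least $s_k^d/\gamma_n$ with probability at least $\beta^d$. Since $N_k\to0$, it follows that $s_k^d/\gamma_n=O(v_k([d]))$. By (18), $(\tau_k)\in\ell^{\max(q,2d)}$. Theorem 1 completes the proof. ∎

## 9. Two examples

**Condition (C) is needed, even for a pure power.** Let $d=2$ and $\gamma_n=n^{3/2}$. Take $Y_0\ge0$ with
$$\mathbb P(Y_0>t)\sim\big(t\log t\,(\log\log t)^{5/4}\big)^{-1},$$
and put $Y=Y_0-\mathbb EY_0$. Let $X=(\varepsilon,Y)$ with an independent Rademacher sign $\varepsilon$, and let
$$h((\varepsilon,y),(\varepsilon',y'))=\varepsilon y'+\varepsilon'y.$$

By Proposition 6(c) and Markov's inequality, a bad point satisfies $n\mathbb E|Y|+\sqrt n|y|\ge c_0^2n^{3/2}$. A bad pair satisfies $|y|+|y'|>n^{3/2}$. So, for large $n$, every bad face has a coordinate with $|y|\ge cn$. Since $\mathbb E|Y|<\infty$, Proposition 6(a) gives (A).

We have $S_n(h)=A_1B_2+A_2B_1$, where $A_j$ and $B_j$ are the sums of the signs and of the $Y$'s in sample $j$. These four variables are independent. Put $b_n=\mathbb EY_0\mathbf 1_{Y_0>n}\sim4(\log\log n)^{-1/4}$. Truncation at $n$ and Chebyshev's inequality give $B_j/(nb_n)\to-1$ in probability. Thus $S_n(h)/\gamma_n\to0$ in probability, and $\sigma_n(g_k)\to0$ by (13).

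However, by symmetry and the standard lower bound for binomial tails, for large $k$,
$$\mathbb P(|S_n(h)|>\gamma_n)\ge\tfrac14\mathbb P(|A_1|>2\sqrt n/b_n)\ge e^{-C\sqrt{\log k}}.$$
This is not summable, so the strong law fails by Lemma 5.

**Hypothesis (H) cannot be deleted.** Let $d=1$ and $h(x)=x$. Put $n_j=2^{j^2}$ and $\delta_j=(\log j)^{-2/3}$, and let $\gamma_n=n_j^2$ for $n_{j-1}<n\le n_j$. Let $X$ be symmetric, with $\mathbb P(|X|=\delta_jn_j^2)=1/n_j$ for $j\ge3$, and $X=0$ otherwise.

For large $j$ and $n_{j-1}<n=2^k\le n_j$, we have
$$N_k\le2n/n_{j+1},\qquad m_k=0,\qquad v_k(\{1\})^2\le2\delta_j^2n/n_j.$$
So (A), (B) and (C) hold.

Let $r=\lceil2/\delta_j\rceil$. Consider the event that exactly $r$ of the first $n_j$ observations equal $\delta_jn_j^2$, none equals $-\delta_jn_j^2$, and the rest have nonnegative sum. Its probability is at least $c\,2^{-r}/r!$, which exceeds $1/j$ for large $j$. On this event the sum is at least $2\gamma_{n_j}$. By Lemma 5, the strong law fails.
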